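\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{question*}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Optimality of the bound $d^2-1$ for reducible curves in a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

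\begin{document}

\begin{abstract}
A pencil of plane curves of degree $d$ whose generic member is geometrically integral has total order of reducibility at most $d^2-1$. Vistoli and Abhyankar--Heinzer--Sathaye asked whether this bound is optimal. We show that in characteristic $p>0$ it is attained whenever $d$ is a power of $p$, while in characteristic $0$ or $p>d$ it is attained only for $d\leq 3$. In characteristic $2$ we find pencils with $d^2-1$ distinct reducible members. We also show that at most $d^2-d+1$ members contain a line, and determine when equality can occur. As an application, let $d$ and $q$ be powers of the same prime. Then every such pencil over $\F_q$ has a geometrically integral member defined over $\F_q$ if and only if $q\geq d^2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of exceptions to Bertini's irreducibility theorem in a pencil of plane curves. We show that the classical quadratic bound is attained in infinitely many degrees in each positive characteristic, and in no degree above $3$ in characteristic zero. The same construction gives a sharp threshold for Bertini's theorem for pencils over finite fields.

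\subsection{On reducible members of a pencil}
Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and let $f,g\in k[x,y,z]$ be linearly independent forms of degree $d\geq 2$. We call the pencil they span \textit{primitive} if its generic member $f+\lambda g$ is irreducible over the algebraic closure of $k(\lambda)$. In that case $f$ and $g$ are coprime, and only finitely many members are reducible forms. We write $\sigma$ for the number of these. The \textit{total order of reducibility} is
\[\rho=\sum_{t\in\P^1(k)}\big(c(t)-1\big),\]
where $c(t)$ is the number of distinct irreducible factors of the member indexed by $t$.

Poincar\'e \cite{Poincare} gave a quadratic bound for $\sigma$, which Ruppert \cite{Ruppert} improved to $\sigma\leq d^2-1$ in characteristic zero. Following Stein's work on pencils of the form $f+\lambda z^d$ \cite{Stein}, the inequality
\begin{equation}\label{eq:bound}
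\rho\leq d^2-1
\end{equation}
was proved by Lorenzini \cite{Lorenzini}, in arbitrary characteristic, and by Vistoli \cite{Vistoli}; see also \cite{AHS}. Bus\'e and Ch\`eze \cite[\S 2]{BuseCheze} record that equality was known to occur only for $d\leq 3$. They point to \cite[p.~254]{Vistoli} and \cite[Question 1, p.~79]{AHS} for the following problem.

\begin{question*}[optimality of the bound]
Is \eqref{eq:bound} optimal? In particular, can equality hold when $d\geq 4$?
\end{question*}

The answer depends on the characteristic.

\begin{theoremAlph}[equality in the bound (see also Theorem \ref{thm:extremal})]\label{thm:A}
Let $d\geq 2$.
\begin{enumerate}[label=(\roman*)]
\item If $p>0$ and $d$ is a power of $p$, there is a primitive pencil of degree $d$ with $\rho=d^2-1$. If $p=2$, it can be chosen so that $\sigma=d^2-1$ as well.
\item Suppose a primitive pencil of degree $d\geq 4$ has $\rho=d^2-1$. Then $p>0$, either $p\mid d$ or $p\leq d-2$, and every member of the pencil is singular.
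\end{enumerate}
In particular, if $p=0$ or $p>d$, then \eqref{eq:bound} is attained if and only if $d\leq 3$. For $d=4$ it is attained if and only if $p=2$.
\end{theoremAlph}

Over $\C$, Ruppert found pencils with $3(d-1)$ reducible members. Euler characteristic computations have been used there to bound the number of reducible members of various kinds; see \cite{LibgoberYuzvinsky}, \cite[\S 4]{CogolludoLibgober} and \cite{Suluyer}. The case $p=0$ of (ii) is an application of the same classical count. That count breaks down when the singular points of the members sweep out a curve, as they do in the pencils of (i) when $d\geq 4$.

The next theorem shows that the bound $\sigma\leq d^2-1$ is asymptotically sharp in odd characteristic too. It also identifies exactly the degrees and characteristics in which the extreme number of lines occurs.

\begin{theoremAlph}[members containing a line]\label{thm:B}
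Let $d\geq 3$. A primitive pencil of degree $d$ has at most $d^2-d+1$ members containing a line. There is one with exactly this many if and only if $p>0$ and $d-1$ is a power of $p$.
\end{theoremAlph}

Two finer questions are left open. We do not decide whether $\rho=d^2-1$ can occur when $d\geq 5$ is not a power of $p$ but satisfies the conditions of Theorem \ref{thm:A}(ii). Nor do we decide whether $\sigma=d^2-1$ can occur for $d\geq 4$ and $p$ odd.

\subsection{On Bertini's theorem over finite fields}
Call a pencil over $\F_q$ primitive if it is primitive over $\overline{\F_q}$. It has $q+1$ members defined over $\F_q$, so the bound on $\sigma$ guarantees a geometrically integral one among them once $q\geq d^2-1$. One might hope that a much smaller field suffices, since there is no evident reason for the reducible members to be rational. This is not so.

\begin{theoremAlph}[sharp effective Bertini theorem for pencils]\label{thm:C}
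Let $d\geq 2$ and $q$ be powers of the same prime $p$.
\begin{enumerate}[label=(\roman*)]
\item If $q\geq d^2$, every primitive pencil of degree $d$ over $\F_q$ has a geometrically integral member defined over $\F_q$.
\item If $q<d^2$, there is a primitive pencil of degree $d$ over $\F_q$ in which each of the $q+1$ members defined over $\F_q$ is a product of $p$ forms of degree $d/p$ over $\F_q$.
\end{enumerate}
\end{theoremAlph}

The pencils in Theorems \ref{thm:A}(i) and \ref{thm:C}(ii) consist of additive polynomials. We first prescribe a finite additive group $W$ of pairs $(\alpha,\beta)$. We then solve a linear system to find $f$ and $g$ such that $\alpha f+\beta g$ has the form $\phi^p-\phi$ for every $(\alpha,\beta)\in W$. A single smooth base point keeps the generic member geometrically integral. For Theorem \ref{thm:A} we choose $W$ to determine as many directions as possible, and for Theorem \ref{thm:C} we choose it to determine every rational direction.

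\subsection{Notation and organization}
The following conventions are in force throughout:
\begin{itemize}
\item $k$ is an algebraically closed field, of characteristic $p$;
\item $d\geq 2$ is the degree of the pencil;
\item $q$ and $r$ are positive powers of $p$, when $p>0$;
\item a form is \textit{reducible} if it is a product of two nonconstant forms, which may be equal;
\item a polynomial in $x,y$ is identified with its homogenization.
\end{itemize}

In Section \ref{sec:extremal} we state a more precise version of Theorem \ref{thm:A}(i). We recall the upper bound in \S\ref{subsec:upper} and give the main construction in \S\ref{subsec:additive}. Section \ref{sec:lines} contains the proof of Theorem \ref{thm:B}. In Section \ref{sec:equality} we study the consequences of equality in \eqref{eq:bound} and finish the proof of Theorem \ref{thm:A}. Theorem \ref{thm:C} is proved in Section \ref{sec:finite}.

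\section{Extremal pencils}\label{sec:extremal}

When $d$ is a power of $p$, there is an extremal pencil for each subfield of $\F_d$.

\begin{theorem}[extremal pencils]\label{thm:extremal}
Let $p>0$, let $r$ be a power of $p$, and let $d=r^m$ with $m\geq 1$. There is a primitive pencil of degree $d$ over $k$ with exactly $(d^2-1)/(r-1)$ reducible members, each of which is a product of $r$ pairwise coprime irreducible forms of degree $d/r$. In particular, $\rho=d^2-1$.
\end{theorem}

The proof is given in \S\ref{subsec:proof}, after three intermediate results. We first illustrate the two ends of the range of $r$.

\begin{example}[$r=d$]
Take $f=x^d-x$ and $g=y^d-y$. For $\alpha,\beta\in\F_d$ we have
\[\alpha f+\beta g=\prod_{c\in\F_d}(\alpha x+\beta y-c).\]
This gives $d+1$ members consisting of $d$ lines each. They are the parallel classes of the affine plane $\F_d^2$, the standard example of a $(d+1)$-net.
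\end{example}

\begin{example}[$r=2$, $d=4$]
Let $p=2$, choose $c\in k$ outside $\F_{16}$, and take
\[f=x^4+cy^2+c^3x+y,\qquad g=y^4+c^4x^2+x.\]
For each $u\in\F_{16}^\times$, Lemma \ref{lem:adjoint} below shows that $uf+(u^4+c^2u^2)g=\phi_u(\phi_u+1)$ for a quadratic polynomial $\phi_u$. The ratios $u^3+c^2u$ are distinct, so this pencil of quartics contains $15$ pairs of conics.
\end{example}

\subsection{A criterion for primitivity}\label{subsec:primitive}

A factor through a simple rational zero is defined over the ground field. This standard observation is familiar from proofs of effective Bertini theorems (see \cite{Kaltofen} and \cite[\S 2.1]{BeneishKeyes}). We apply it over $k(\lambda)$.

\begin{lemma}\label{lem:primitive}
Let $f,g$ be coprime forms of degree $d$. If some common zero of $f$ and $g$ is a smooth point of $f=0$ or of $g=0$, then the pencil they span is primitive.
\end{lemma}

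\begin{proof}
By Gauss's lemma, $G=f+\lambda g$ is irreducible over $k(\lambda)$. The given point is a smooth $k(\lambda)$-point of $G=0$. Over the algebraic closure, therefore, exactly one irreducible factor $h$ of $G$ vanishes there, and it has multiplicity one. Scale $h$ so that one coefficient equals $1$. Then $h$ is fixed by every automorphism over $k(\lambda)$, so its coefficients are purely inseparable over $k(\lambda)$, and some power of $h$ is defined over $k(\lambda)$. The irreducible form $G$ divides this power. Since $h$ has multiplicity one in $G$, we conclude that $G$ is a scalar multiple of $h$.
\end{proof}

\subsection{The upper bound}\label{subsec:upper}

We include a proof of \eqref{eq:bound} by the usual Picard number argument (compare \cite{Lorenzini, Vistoli}). We need to know what equality entails, and we need the bound for $\sigma$ in every characteristic.

Fix a primitive pencil. Let $S\to\P^2$ be obtained by blowing up its $n$ base points, including the infinitely near ones, and let $\varphi\colon S\to\P^1$ be the resulting morphism. Let $H$ be the class of a line and $E_1,\ldots,E_n$ the total transforms of the exceptional curves. A fiber of $\varphi$ has class
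\begin{equation}\label{eq:fiber}
F=dH-\sum_{i=1}^n m_iE_i,\qquad\text{where } m_i\geq 1 \text{ and } \sum_{i=1}^n m_i^2=d^2.
\end{equation}

\begin{proposition}\label{prop:upper}
A primitive pencil of degree $d$ satisfies $\rho\leq d^2-1$ and $\sigma\leq d^2-1$. If $\rho=d^2-1$, then $f=0$ and $g=0$ meet transversally in $d^2$ points, and every member is reduced.
\end{proposition}

\begin{proof}
The fibers of $\varphi$ are connected, since the generic one is geometrically irreducible. Discard one irreducible component from each fiber, and let $\widetilde\rho$ be the number of components that remain. Clearly $\rho\leq\widetilde\rho$. By Zariski's lemma \cite[Theorem 9.1.23]{Liu}, the intersection form on the components of a fiber is negative semidefinite, with kernel spanned by the whole fiber. Hence the remaining components have a negative definite intersection matrix. Together with $F$, they are thus linearly independent in the $n$-dimensional space $F^\perp\subset\Pic(S)\otimes\Q$. By \eqref{eq:fiber},
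\begin{equation}\label{eq:chain}
\rho\leq\widetilde\rho\leq n-1\leq d^2-1.
\end{equation}

Suppose a reducible member gives a fiber with only one component. Then the member is a power $h^e$ with $e\geq 2$, and the fiber is $e$ times a divisor, so $e$ divides every $m_i=F\cdot E_i$. Let $\nu$ be the number of such members. Their exponents are pairwise coprime, because a pencil spanned by two $\ell$-th powers is not primitive when $\ell\geq 2$. So every $m_i\geq 2^\nu$, and $d^2\geq 4^\nu n\geq n+\nu$. It follows that $\sigma\leq\widetilde\rho+\nu\leq d^2-1$.

Finally suppose $\rho=d^2-1$, so that equality holds throughout \eqref{eq:chain}. Then all $m_i=1$, and no fiber contains an exceptional curve. If a base point lay on an exceptional curve, the strict transform of that curve would have intersection number at most $1-1=0$ with $F$, and so would lie in a fiber. Hence there are $d^2$ distinct base points in $\P^2$, and transversality follows from B\'ezout's theorem. Every member is then smooth at every base point. Each component of a member passes through a base point, so it has multiplicity one.
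\end{proof}

\subsection{Pencils of additive polynomials}\label{subsec:additive}

In this subsection $k_0\subseteq k$ is a perfect field containing $\F_r$, and $d=r^m$. Additive left factors are a known source of reducibility for polynomials with separated variables; see the introduction of \cite{Schinzel}. They are detected by Ore's adjoint polynomial \cite{Ore}, of which we need only the following instance.

\begin{lemma}\label{lem:adjoint}
Let $c_0,\ldots,c_m\in k_0$ satisfy $\sum_{i=0}^m c_i^{r^{m-i}}=0$. Then $\sum_{i=0}^m c_ix^{r^i}=\phi^r-\phi$ for some $\phi\in k_0[x]$.
\end{lemma}

\begin{proof}
Write $c_i=\gamma_i^{r^i}$ with $\gamma_i\in k_0$. The hypothesis says that $\sum_i\gamma_i=0$. For $\phi=\sum_{i}\sum_{0\leq j<i}(\gamma_ix)^{r^j}$ we have
\[\phi^r-\phi=\sum_{i=0}^m\big((\gamma_ix)^{r^i}-\gamma_ix\big)=\sum_{i=0}^m c_ix^{r^i}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:construction}
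Let $W\subset k_0^2$ be a finite $\F_r$-subspace, with coordinate functions $\alpha,\beta\colon W\to k_0$. Assume that the functions
\begin{equation}\label{eq:span}
\alpha^{r^j},\ \beta^{r^j}\qquad(0\leq j<m)
\end{equation}
span the $k_0$-vector space $\Hom_{\F_r}(W,k_0)$. Then there are $f,g\in k_0[x,y]$, spanning a primitive pencil of degree $d$, with the following property. For every nonzero $w\in W$, there is $\phi_w\in k_0[x,y]$ of degree $d/r$ such that
\[\alpha(w)f+\beta(w)g=\prod_{c\in\F_r}(\phi_w-c).\]
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the $k_0$-vector space of tuples $(A_j,B_j)_{0\leq j\leq m}$ such that
\begin{equation}\label{eq:relation}
\sum_{j=0}^m\big(A_j\alpha^{r^j}+B_j\beta^{r^j}\big)=0\quad\text{on }W,
\end{equation}
and let $\pi_j\colon\mathcal R\to k_0^2$ be the projection to $(A_j,B_j)$. By hypothesis $\pi_m$ is surjective. Since $k_0$ is perfect, raising to the $r$-th power is a semilinear bijection of $\Hom_{\F_r}(W,k_0)$. So the functions $\alpha^{r^j},\beta^{r^j}$ with $1\leq j\leq m$ also span, and $\pi_0$ is surjective.

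Choose $X=(A_j,B_j)_j$ and $Y=(A_j',B_j')_j$ in $\mathcal R$ with $\pi_0(X)=(1,0)$ and $\pi_0(Y)=(0,1)$. We may assume that $\pi_m(X)$ and $\pi_m(Y)$ are not both zero. Indeed, $\mathcal R$ is spanned by $X$, $Y$ and $\ker\pi_0$. If both were zero, then $\pi_m$ would be nonzero on some element of $\ker\pi_0$, which we could add to $X$.

Define $a_i\in k_0$ by $a_i^{r^{m-i}}=A_{m-i}$, and define $b_i,a_i',b_i'$ in the same way from $B,A',B'$. Put
\[f=\sum_{i=0}^m\big(a_ix^{r^i}+a_i'y^{r^i}\big),\qquad g=\sum_{i=0}^m\big(b_ix^{r^i}+b_i'y^{r^i}\big).\]
The leading forms of $f$ and $g$ are $x^d$ and $y^d$, so $f$ and $g$ are coprime of degree $d$. Both vanish at the origin, and by the previous paragraph at least one has a nonzero linear part. The pencil is therefore primitive by Lemma \ref{lem:primitive}.

Let $w\in W$ be nonzero. The coefficient of $x^{r^i}$ in $\alpha(w)f+\beta(w)g$ is $c_i=a_i\alpha(w)+b_i\beta(w)$. The relation \eqref{eq:relation} for $X$ says precisely that $\sum_i c_i^{r^{m-i}}=0$. The relation for $Y$ says the same of the coefficients of the $y^{r^i}$. Applying Lemma \ref{lem:adjoint} in each variable and adding, we obtain $\phi_w\in k_0[x,y]$ with
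\[\alpha(w)f+\beta(w)g=\phi_w^r-\phi_w=\prod_{c\in\F_r}(\phi_w-c).\]
The left side has degree $d$, so $\deg\phi_w=d/r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:extremal}}\label{subsec:proof}

Two nonzero vectors of $W$ give the same member exactly when they are proportional over $k$. We therefore want $W$ to meet each line through the origin in an $\F_r$-space of dimension at most one. In finite geometry such subspaces are called \textit{scattered} \cite{BlokhuisLavrauw}.

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Choose $\epsilon\in k$ outside $\F_{d^2}$, take $k_0=k$, and let
\[W=\{(u,\,u^d+\epsilon u^r):u\in\F_{d^2}\}.\]
The functions $u^{r^j}$ with $0\leq j<2m$ form a basis of $\Hom_{\F_r}(W,k)$, and
\[\alpha^{r^j}=u^{r^j},\qquad \beta^{r^j}=u^{r^{m+j}}+\epsilon^{r^j}u^{r^{j+1}}.\]
If $m\geq 2$, the functions \eqref{eq:span} are obtained from this basis by a unitriangular matrix. If $m=1$, they are $u$ and $(1+\epsilon)u^r$, with $1+\epsilon\neq 0$. In both cases Proposition \ref{prop:construction} applies.

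The vector indexed by $u\neq 0$ has slope $u^{d-1}+\epsilon u^{r-1}$. Since $1$ and $\epsilon$ are linearly independent over $\F_{d^2}$, the slope determines $u^{r-1}$, and hence determines $u$ up to $\F_r^\times$. We thus obtain $(d^2-1)/(r-1)$ distinct members. Each is the product of the $r$ polynomials $\phi_w-c$, which are pairwise coprime because their differences are nonzero constants. These members contribute at least $d^2-1$ to $\rho$.

By Proposition \ref{prop:upper} we have $\rho=d^2-1$, and all members are reduced. Consequently every $\phi_w-c$ is irreducible, and no other member is reducible.
\end{proof}

\section{Members containing a line}\label{sec:lines}

In this section we prove Theorem \ref{thm:B}. The examples lie in the classical net of curves of degree $q+1$ passing through all points of $\P^2(\F_q)$.

\begin{lemma}\label{lem:plane}
Let $d=q+1$. There is a primitive pencil of degree $d$ over $k$ in which at least $d^2-d+1$ members contain a line.
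\end{lemma}

\begin{proof}
Write $v=(x,y,z)$ and $v^{(q)}=(x^q,y^q,z^q)$. For $P\in k^3$ put
\[f_P(v)=\det\big(P,v,v^{(q)}\big).\]
The map $P\mapsto f_P$ is linear and injective. Choose a line $\Lambda\subset\P^2$ containing no $\F_q$-point, and consider the pencil formed by the $f_P$ with $P\in\Lambda$.

Every $\F_q$-point is a base point. Any other base point $v$ has the property that $v$ and $v^{(q)}$ span $\Lambda$. It then lies on both $\Lambda$ and its Frobenius preimage, and these lines are distinct because $\Lambda$ is not defined over $\F_q$. So the base locus is finite. At a nonzero $v_0\in\F_q^3$, the differential of $f_P$ is $v\mapsto\det(P,v,v_0)$. This is nonzero for $P\in\Lambda$, so the pencil is primitive by Lemma \ref{lem:primitive}.

Let $L$ be a line defined over $\F_q$, and let $P=L\cap\Lambda$. If $v\in L$, then $P$, $v$ and $v^{(q)}$ all lie on $L$. Hence $f_P$ vanishes on $L$. Two such lines meet each other in an $\F_q$-point, so they meet $\Lambda$ in different points. We obtain $q^2+q+1=d^2-d+1$ distinct members.
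\end{proof}

The upper bound is the familiar count for sets meeting pairwise in one point (compare \cite{Deza}), once concurrent lines have been dealt with.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose $N$ members contain a line, and choose one line in each. The chosen lines are distinct, and any two of them meet in a base point. Each contains at most $d$ base points, since the other members do not vanish on it.

Suppose first that the chosen lines all pass through one point. In suitable affine coordinates they have the form $x=c$. Write $f=\sum_i f_i(x)y^i$ and $g=\sum_i g_i(x)y^i$, where $\deg f_i,\deg g_i\leq d-i$. Each of the $N$ values $c$ is a root of every minor $f_ig_j-f_jg_i$ with $i<j$. If all these minors were zero, then $f/g\in k(x)$, and coprimality would give $f,g\in k[x]$. That is impossible for a primitive pencil of degree at least $2$. Hence $N\leq 2d-1<d^2-d+1$.

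Suppose now that the chosen lines are not concurrent. Any point lies on at most $d$ of them, because the lines through it meet a chosen line not through it in distinct base points. Counting the lines that meet a fixed chosen line, we get
\[N\leq 1+d(d-1).\]
Together with Lemma \ref{lem:plane}, this proves everything except the necessity of the condition on $d-1$.

Assume that $N=d^2-d+1$, and call a point \textit{marked} if it lies on two chosen lines. Equality forces each chosen line to contain exactly $d$ marked points, and each marked point to lie on exactly $d$ chosen lines. Counting incidences, there are $N$ marked points. The chosen lines through one marked point already contain $1+d(d-1)=N$ of them, so any two marked points are joined by a chosen line. Since $d\geq 3$, there are four marked points in general position.

The marked points thus form a subplane of $\P^2(k)$ of order $d-1$. Take four of them in general position as the standard frame. By the usual coordinatization of a projective plane, the subplane is then $\P^2(k_0)$ for a subfield $k_0\subset k$. So $k$ has a subfield with $d-1$ elements.
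\end{proof}

\section{Equality and its consequences}\label{sec:equality}

Throughout this section we fix a primitive pencil whose $d^2$ base points are distinct. Its members are reduced and smooth at the base points. The surface $S$ is the blowup of $\P^2$ at these points, the exceptional curves are sections of $\varphi$, and the fibers of $\varphi$ are isomorphic to the members.

Let $Z\subset S$ be the zero scheme of $d\varphi$, viewed as a section of $\Omega_S(2F)$. Its points are the singular points of the fibers. In particular $Z$ misses the exceptional curves, and we may regard it as a subscheme of $\P^2$.

\subsection{Isolated singular points}

We first recall a local estimate, in a form that holds in all characteristics.

\begin{lemma}\label{lem:local}
Let $\O=k[[x,y]]$, and let $h=h_1\cdots h_c$ with the $h_i\in\O$ nonzero and pairwise coprime. Then
\[\dim_k\O/(\partial_xh,\partial_yh)\geq\sum_{i<j}\dim_k\O/(h_i,h_j).\]
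\end{lemma}

\begin{proof}
Both partial derivatives lie in $\mathfrak a_c=(h/h_1,\ldots,h/h_c)$. We show by induction on $c$ that the colength of $\mathfrak a_c$ equals the right side. This is clear for $c=1$. For $c\geq 2$, put $P=h_1\cdots h_{c-1}$. Then $P\in\mathfrak a_{c-1}$ and $\mathfrak a_c=(P)+h_c\mathfrak a_{c-1}$. Since $P$ and $h_c$ are coprime, the sequence
\[0\longrightarrow\O/\mathfrak a_{c-1}\xrightarrow{\ h_c\ }\O/\mathfrak a_c\longrightarrow\O/(P,h_c)\longrightarrow 0\]
is exact. The last term has dimension $\sum_{i<c}\dim_k\O/(h_i,h_c)$, by additivity of intersection multiplicities.
\end{proof}

\begin{proposition}\label{prop:finite}
If $Z$ is finite, then $d\rho\leq 6(d-1)^2$.
\end{proposition}

\begin{proof}
We have $c_2(S)=3+d^2$, $K_S\cdot F=d^2-3d$ and $F^2=0$. The length of $Z$ is therefore
\[c_2\big(\Omega_S(2F)\big)=3+d^2+2(d^2-3d)=3(d-1)^2.\]
Consider a member whose components have degrees $d_1,\ldots,d_c$. Near any point of this fiber, $Z$ is cut out by the partial derivatives of the pullback of a local coordinate on $\P^1$, and this pullback is a local equation of the fiber. By Lemma \ref{lem:local} and B\'ezout's theorem, the part of $Z$ supported on the fiber has length at least
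\[\sum_{i<j}d_id_j=\frac12\sum_{i=1}^c d_i(d-d_i)\geq\frac d2(c-1).\]
Summing over all members gives the result.
\end{proof}

\subsection{Moving singular points}

\begin{proposition}\label{prop:curve}
If $Z$ is infinite, then $p>0$, either $p\mid d$ or $p\leq d-2$, and every member is singular.
\end{proposition}

\begin{proof}
Let $R\subseteq Z$ be an integral curve. A reduced fiber has finitely many singular points, so $R$ is not contained in a fiber. It therefore meets every fiber, and every member is singular. On the normalization of $R$, the map $\varphi$ is nonconstant with zero differential, and so is inseparable. Its degree is $F\cdot R=d\deg R$. Thus $p>0$ and $p\mid d\deg R$. It remains to show that $\deg R\leq d-2$.

Away from the base points, $d\varphi$ has the same zeros as the section $\omega=f\,dg-g\,df$ of $\Omega_{\P^2}(2d)$. At a base point, the dehomogenizations of $f$ and $g$ are local coordinates, so $\omega$ has an isolated zero there. Write $\omega=h\omega_0$, where $h$ is a form and $\omega_0$ is a section of $\Omega_{\P^2}(e)$ with finitely many zeros. Here $e=2d-\deg h$, and $e\geq 2$ because $\omega_0\neq 0$.

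The form $h$ vanishes on $R$, but at no base point. So $\omega_0$ vanishes at all $d^2$ base points, and
\[d^2\leq c_2\big(\Omega_{\P^2}(e)\big)=e^2-3e+3.\]
For $2\leq e\leq d+1$ the right side is at most $d^2-d+1<d^2$. Hence $e\geq d+2$, and $\deg R\leq\deg h\leq d-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (i) is Theorem \ref{thm:extremal} with $r=p$.

For (ii), suppose $d\geq 4$ and $\rho=d^2-1$. By Proposition \ref{prop:upper} the base points are distinct, so the results of this section apply. If $Z$ were finite, Proposition \ref{prop:finite} would give $d(d+1)\leq 6(d-1)$, that is, $(d-2)(d-3)\leq 0$. Hence $Z$ is infinite, and (ii) follows from Proposition \ref{prop:curve}.

For the final assertions it remains to recall the classical examples in low degree. The pencil of conics through four points in general position contains three pairs of lines, so $\rho=3$. If $p\neq 3$, the Hesse pencil spanned by $x^3+y^3+z^3$ and $xyz$ contains four triangles, so $\rho=8$. When $d=4$, the only prime allowed by (ii) is $p=2$, and it occurs by (i).
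\end{proof}

\begin{remark}
For $p=0$, Bus\'e and Ch\`eze consider the variant $m(f,g)\geq\rho$ in which factors are counted with multiplicity, and ask whether the bound $m(f,g)\leq d^2-1$ is optimal. They prove in \cite[\S 2]{BuseCheze} that $m(f,g)+\omega(f,g)\leq d^2-1$, where $\omega(f,g)\geq 0$ vanishes exactly when all members are reduced. So $m(f,g)=d^2-1$ forces $m(f,g)=\rho$. By Theorem \ref{thm:A}, their bound is also attained if and only if $d\leq 3$.
\end{remark}

\section{Proof of Theorem \ref{thm:C}}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $d=p^m$ and $q=p^s$.

\medskip
\noindent\textit{(i) $q\geq d^2$.} By Proposition \ref{prop:upper}, at most $d^2-1$ members are reducible over $\overline{\F_q}$. There are $q+1>d^2-1$ members defined over $\F_q$, so one of them is geometrically integral.

\medskip
\noindent\textit{(ii) $q<d^2$.} Here $s\leq 2m-1$. We apply Proposition \ref{prop:construction} with $r=p$, $k_0=\F_q$ and
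\[W=\{(u,\,u^d+c):u\in\F_q,\ c\in\F_p\}\subseteq\F_q^2.\]
The space $\Hom_{\F_p}(W,\F_q)$ has a basis consisting of $c$ and the functions $u^{p^j}$ with $j\in\Z/s\Z$. The functions \eqref{eq:span} are
\[u^{p^j}\quad(0\leq j<m),\qquad u^{p^j}+c\quad(m\leq j<2m).\]
Some index in the second range is congruent modulo $s$ to an index in the first. If $s\geq m$, take the indices $s$ and $0$. If $s<m$, take $m$ and $m-s$. So the span of these functions contains $c$. It then contains $u^{p^j}$ for all $0\leq j<2m$, and these indices cover $\Z/s\Z$. The hypothesis of Proposition \ref{prop:construction} is thus satisfied, and we obtain a primitive pencil of degree $d$ over $\F_q$.

Each line through the origin in $\F_q^2$ is a subgroup of index $q$, while $W$ has order $pq$. So each such line contains a nonzero $w\in W$. Every member defined over $\F_q$ is therefore a scalar multiple of
\[\alpha(w)f+\beta(w)g=\prod_{c\in\F_p}(\phi_w-c)\]
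for some nonzero $w\in W$, where $\phi_w\in\F_q[x,y]$ has degree $d/p$.
\end{proof}

\begin{example}
For $d=4$ and $q=8$, the construction gives
\[f=x^4+x^2+y^2+y,\qquad g=y^4+x^2+x+y.\]
This pencil is primitive, and each of its nine members over $\F_8$ is a product of two conics over $\F_8$.
\end{example}

\end{document}
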